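\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\Anc}{\mathsf{Anc}}
\newcommand{\low}{\mathsf{low}}
\newcommand{\mate}{\mathsf{mate}}
\newcommand{\psup}{\textsf{Par-$k$-Sup}}
\newcommand{\pmat}{\textsf{Par-Mat-Sup}}

\title{Tight Approximation Algorithms for\\ Parity-Constrained Supplier Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the parity-constrained $k$-supplier problem, one opens facilities in a metric space, subject to a bound on their number or total weight, and assigns every client to an open facility. Each facility may require that, if opened, it receive an odd number of clients, or an even number. The objective is the largest assignment distance. Without the parity requirements, the approximation threshold is $3$. With them, the best known ratio is $5$, and it was recently asked whether any smaller ratio is possible.

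We give a deterministic polynomial-time $3$-approximation, which is optimal unless $\mathsf{P}=\mathsf{NP}$. It handles any mixture of odd, even and unconstrained facilities, and it obeys a cardinality bound and a weight budget simultaneously. Under a matroid constraint, we obtain the ratio $3$ when all facilities are even, and show that no finite ratio is possible in the oracle model once odd facilities are also allowed.

The difficulty is that parities are corrected by moving clients between clusters, and many clusters may depend on the same client. We avoid this by partitioning the clients into neighborhoods of induced paths, within which parities can be corrected freely. The parts form a hierarchy of logarithmic depth, so the parity interactions between them can be optimized exactly by dynamic programming.
\end{abstract}

\section{Introduction}

The $k$-supplier problem is a basic model of clustering and facility location. Given clients $C$ and facilities $F$ in a metric space, one opens at most $k$ facilities so that the farthest client is as close as possible to an open facility. In the weighted version, the facilities have opening weights, whose total must stay within a budget. Hochbaum and Shmoys~\cite{HS86} gave a $3$-approximation for both versions, and no better ratio is possible unless $\mathsf{P}=\mathsf{NP}$.

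Sometimes the size of a cluster matters as well as its radius. Clients who are served in pairs must come in even numbers, while a group that decides by majority should have odd size. Kim, Shin, and An~\cite{KSA23} introduced \emph{parity constraints} to model such requirements. Each facility is labeled odd, even, or unconstrained, and the number of clients assigned to an open facility must agree with its label. They gave constant-factor approximations for facility location and $k$-center under these constraints, the latter with ratio $6$.

A recent preprint~\cite{Par26} improves the ratio for $k$-center to $3$, even with weights, where this ratio is tight. For parity-constrained $k$-supplier it obtains the ratio $5$, and it leaves open whether a ratio below $5$ is possible. The only known lower bound is the factor $3$ inherited from ordinary $k$-supplier. We therefore ask:
\begin{quote}
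\emph{Do parity constraints make the $k$-supplier problem harder to approximate?}
\end{quote}

\subsection{Our Results}

We show that they do not, under either a cardinality bound or a budget. Under a matroid constraint, the answer depends on the labels.

\begin{itemize}
\item For parity-constrained $k$-supplier, we give a deterministic polynomial-time $3$-approximation (Theorem~\ref{thm:main}). The labels and the nonnegative weights are arbitrary, and a cardinality bound and a budget may be imposed together. No constraint is violated. This improves the ratio $5$ of~\cite{Par26} and answers its question. The ratio is optimal even when all facilities have the same label (Theorem~\ref{thm:hard}).

\item The same ratio holds with any constant number of further budgets whose coefficients are polynomially bounded integers (Corollary~\ref{cor:budgets}). For example, one may cap the number of open facilities in each of a constant number of groups.

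\item Suppose that the open facilities must also be independent in a matroid. If all facilities are even, we again obtain the optimal ratio $3$ (Theorem~\ref{thm:even}). If both odd and even facilities occur, no deterministic algorithm with polynomially many independence queries achieves a finite ratio (Theorem~\ref{thm:oracle}).
\end{itemize}

\subsection{Our Technical Insight}

Guess the optimal radius $\rho$, and call two clients \emph{adjacent} if some facility is within distance $\rho$ of both. A facility within distance $\rho$ of a client is within distance $3\rho$ of all of its neighbors. The classical algorithm thus takes a maximal independent set of clients and opens a cheapest facility near each of them. Parities can then be repaired by moving clients between neighboring clusters. As pointed out in~\cite{Par26}, this fails at radius $3\rho$ when many clusters are joined only through one client, because that client can be moved only once.

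We replace the independent set by a collection of \emph{induced paths}. Suppose that every vertex of an induced path has an open facility within distance $\rho$. These facilities can serve the entire neighborhood of the path within distance $3\rho$. They can also pass parity along the path, using a different path vertex for each step. The neighborhood therefore behaves like a single cluster, which we call a \emph{block}. Since the path is induced, a facility is near at most two of its vertices, and these are consecutive. This keeps the choice of facilities tractable.

It remains to coordinate the blocks. One facility of the optimal solution may take clients from many blocks and change all of their parities, which in general leads to a problem resembling set cover. We choose each path so that its neighborhood is a balanced separator, and recurse on what remains. The blocks then form a forest of depth $O(\log n)$, where $n=|C|$, and each facility meets only blocks on one root-to-leaf path. A subtree affects the parities outside it through one bit per ancestor. These bits take only $O(n)$ values in total, so dynamic programming applies.

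\subsection{Other Related Works and Discussion}

The threshold graph and the factor $3$ from the triangle inequality come from Hochbaum and Shmoys~\cite{HS86}. Correcting parities by moving clients along a $T$-join or a spanning tree is also standard in this area~\cite{KSA23,Par26}. The induced paths come from an argument of Gy\'arf\'as~\cite{Gya87}. Its formulation in terms of balanced separators has been used for independent sets in graphs without long induced paths; see Bacs\'o et al.~\cite{BLMPTL19}. Our graphs are arbitrary and our paths may be long. What makes the separators useful here is that each of them can be summarized by one bit.

For matroid constraints, we select facilities by matroid intersection, as Chen, Li, Liang, and Wang~\cite{CLLW16} do for matroid center. A related problem with a sum objective, in which clients must be served in matched pairs, is studied by Abbasi et al.~\cite{ABBMS26}.

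Our lower bound for matroids uses the oracle model, so it leaves open the case of mixed labels under a partition or linear matroid. We also do not know whether the ratio $3$ can be attained when some clients may be discarded as outliers. Our relaxation relies on every path vertex being served.

\paragraph*{Organization of this Paper}
Section~\ref{sec:prelim} gives the definitions and two standard lemmas, whose proofs are in Appendix~\ref{app:proofs}. Section~\ref{sec:main} proves the main result and its tightness. Section~\ref{sec:matroid} treats matroid constraints.

\section{Preliminaries}\label{sec:prelim}

We encode the label of a facility $f$ by a nonempty set $\Pi_f\subseteq\FF$ of permitted parities. The facility is \emph{even} if $\Pi_f=\{0\}$, \emph{odd} if $\Pi_f=\{1\}$, and \emph{unconstrained} if $\Pi_f=\FF$.

\begin{definition}[Parity-constrained $k$-supplier (\psup)]
The input consists of a set $C$ of $n\ge1$ clients, a finite set $F$ of facilities, a metric $d$ on $C\cup F$, labels $(\Pi_f)_{f\in F}$, weights $w:F\to\mathbb{Q}_{\ge0}$, a budget $B\ge0$, and a positive integer $k\le|F|$. A solution is a set $S\subseteq F$ and an assignment $\sigma:C\to S$ such that
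\[
|S|\le k,\qquad w(S)\le B,\qquad |\sigma^{-1}(f)|\bmod 2\in\Pi_f\quad\text{for all }f\in S.
\]
The goal is to minimize its cost $\max_{v\in C}d(v,\sigma(v))$.
\end{definition}

Setting $w=0$ leaves only the cardinality bound, and setting $k=|F|$ leaves only the budget. Clients and facilities may be co-located. We call $|\sigma^{-1}(f)|$ the \emph{load} of $f$, and write $\opt$ for the optimal cost.

\begin{definition}[Parity-constrained matroid supplier (\pmat)]
The input is that of \psup, together with an independence oracle for a matroid $\M$ on $F$. A solution must in addition have $S$ independent in $\M$.
\end{definition}

The optimum is one of the at most $n|F|$ client--facility distances. It therefore suffices to give a procedure that, for a guess $\rho$, either returns a solution of cost at most $3\rho$ or correctly reports that no solution has cost at most $\rho$. We try all guesses in increasing order and return the first solution found. If none is found, the instance is infeasible.

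Fix $\rho$, and let $\Gamma(f)=\{v\in C:d(v,f)\le\rho\}$. We say that $f$ \emph{covers} the clients in $\Gamma(f)$. Closing a facility of load zero preserves feasibility, so we discard all facilities with $\Gamma(f)=\emptyset$. Let $H$ be the graph on $C$ in which two distinct clients are adjacent if some facility covers both. Each $\Gamma(f)$ is a clique of $H$. Writing $N_H[\cdot]$ for the closed neighborhood, the triangle inequality gives
\begin{equation}\label{eq:three}
u\in\Gamma(f)\ \text{ and }\ v\in N_H[u]\quad\Longrightarrow\quad d(v,f)\le3\rho.
\end{equation}

The first lemma that we need is the usual $T$-join argument.

\begin{lemma}[Parity correction]\label{lem:join}
Let $h:D\to A$ assign a set $D$ of clients to a set $A$ of facilities, and let $b\in\FF^A$ satisfy $\sum_{f\in A}b_f=|D|\bmod2$. Suppose that each client $v$ of a subset $Y\subseteq D$ has an alternative facility $g(v)\in A$. Suppose also that the multigraph on $A$ with one edge $h(v)g(v)$ for each $v\in Y$ is connected. Then, in polynomial time, one can move some clients of $Y$ to their alternatives so that every $f\in A$ has load congruent to $b_f$ modulo $2$.
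\end{lemma}

The second is the separator form of the Gy\'arf\'as path argument.

\begin{lemma}[\cite{Gya87,BLMPTL19}]\label{lem:path}
Given a nonempty connected graph $G$, one can find in polynomial time a nonempty induced path $P$ such that every component of $G-N_G[P]$ has at most $|V(G)|/2$ vertices.
\end{lemma}

\section{Parity-Constrained \texorpdfstring{$k$}{k}-Supplier}\label{sec:main}

Section~\ref{sec:alg} gives the algorithm for \psup, and Section~\ref{sec:hard} gives the matching lower bound.

\subsection{Approximation algorithm}\label{sec:alg}

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm that, given an instance of \psup, either returns a solution of cost at most $3\,\opt$ or correctly reports that the instance is infeasible.
\end{theorem}

Fix a guess $\rho$. We first decompose $H$ by repeated use of Lemma~\ref{lem:path}. The result is a rooted forest $\T$. Each node $t$ has a connected set $K_t$ of clients, an induced path $P_t$, and a block $W_t$, with $P_t\subseteq W_t\subseteq K_t$.

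\begin{algorithm}[H]
\caption{Decomposition into blocks}\label{alg:blocks}
\begin{algorithmic}[1]
\Require The graph $H$
\State For each component $K$ of $H$, create a root $t$ with $K_t=K$
\While{some node $t$ is unprocessed}
  \State $P_t\gets$ the path given by Lemma~\ref{lem:path} for $H[K_t]$
  \State $W_t\gets N_H[P_t]\cap K_t$
  \State For each component $K$ of $H[K_t\setminus W_t]$, create a child $s$ of $t$ with $K_s=K$
  \State Mark $t$ as processed
\EndWhile
\Ensure The forest $\T$ and the pairs $(P_t,W_t)_{t\in\T}$
\end{algorithmic}
\end{algorithm}

The blocks are nonempty and partition $C$, so $\T$ has at most $n$ nodes. Let $\Anc(t)$ be the set of ancestors of $t$, including $t$. For a facility $f$, let
\[
\T(f)=\{t\in\T:\Gamma(f)\cap W_t\ne\emptyset\}.
\]

\begin{lemma}\label{lem:structure}
The decomposition has the following properties.
\begin{enumerate}
\item For every node $t$, we have $2^{|\Anc(t)|}\le2n$.
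\item For every facility $f$, there is a node $\low(f)\in\T(f)$ with $\T(f)\subseteq\Anc(\low(f))$.
\item If $f$ covers a vertex of $P_t$, then $t=\low(f)$, and $\Gamma(f)\cap P_t$ consists of one vertex or two consecutive vertices of $P_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $s$ is a child of $t$, then $1\le|K_s|\le|K_t|/2$. This gives the first property.

Suppose that neither of two nodes $s,t$ is an ancestor of the other. If they lie in different trees, then $K_s$ and $K_t$ lie in different components of $H$. Otherwise they lie in different components of $H[K_z\setminus W_z]$, where $z$ is their lowest common ancestor. In both cases, no edge joins $W_s$ to $W_t$. Since $\Gamma(f)$ is a nonempty clique, $\T(f)$ is a nonempty chain in the ancestor order. Its deepest node is $\low(f)$.

Finally, let $f$ cover $p\in P_t$, so that $t\in\T(f)$. If $\low(f)$ were a proper descendant of $t$, then $f$ would cover a client of $K_t\setminus W_t$. That client would be adjacent to $p$, contradicting the definition of $W_t$. The last assertion holds because $\Gamma(f)$ is a clique and $P_t$ is induced.
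\end{proof}

We now relax the problem in two ways. Only the path vertices have to be covered. Moreover, the assignment is replaced by one bit for each facility and block, which stands for the parity of the number of clients that the facility takes from the block.

\begin{definition}[Sketch]
A vector $a\in\FF^{\T}$ is \emph{allowed} for a facility $f$ if it vanishes outside $\T(f)$ and $\sum_t a(t)\in\Pi_f$. A \emph{sketch} is a set $S\subseteq F$ with $|S|\le k$, together with an allowed vector $a_f$ for each $f\in S$, such that
\begin{align}
P_t&\subseteq\bigcup_{f\in S}\Gamma(f) &&\text{for all }t\in\T,\tag{R1}\label{eq:cover}\\
\sum_{f\in S}a_f(t)&=|W_t|\bmod2 &&\text{for all }t\in\T.\tag{R2}\label{eq:parity}
\end{align}
The weight of the sketch is $w(S)$.
\end{definition}

\begin{lemma}\label{lem:relax}
If there is a solution of cost at most $\rho$, then there is a sketch of weight at most $B$.
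\end{lemma}

\begin{proof}
Let $(S,\sigma)$ be such a solution, with no facility of load zero. Set $a_f(t)=|\sigma^{-1}(f)\cap W_t|\bmod2$. This vector vanishes outside $\T(f)$ because $\sigma^{-1}(f)\subseteq\Gamma(f)$. Its coordinates sum to the parity of the load of $f$, so it is allowed. Every client is covered, which gives~\eqref{eq:cover}. Every client of $W_t$ is assigned exactly once, which gives~\eqref{eq:parity}.
\end{proof}

The next two lemmas say that the relaxation can be solved exactly, and that it can be rounded without opening any further facility.

\begin{lemma}\label{lem:dp}
In polynomial time, one can find a sketch of minimum weight or determine that no sketch exists.
\end{lemma}

\begin{lemma}\label{lem:round}
Given a sketch $(S,(a_f)_{f\in S})$, one can find in polynomial time a set $S'\subseteq S$ and an assignment $\sigma:C\to S'$ of cost at most $3\rho$ that obeys the label of every facility in $S'$.
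\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:blocks} and apply Lemma~\ref{lem:dp}. If no sketch has weight at most $B$, then by Lemma~\ref{lem:relax} no solution has cost at most $\rho$. Otherwise, apply Lemma~\ref{lem:round} to a minimum-weight sketch. Since the weights are nonnegative, $|S'|\le k$ and $w(S')\le B$. Thus $(S',\sigma)$ is a solution of cost at most $3\rho$.
\end{proof}

We prove the two lemmas in turn.

\begin{proof}[Proof of Lemma~\ref{lem:dp}]
Let $F_t=\{f:\low(f)=t\}$. These sets partition $F$. By Lemma~\ref{lem:structure}, only facilities of $F_t$ cover vertices of $P_t$. Also, a vector allowed for $f\in F_t$ can be regarded as an element of $\FF^{\Anc(t)}$, a set of size at most $2n$. Throughout the proof, a minimum over an empty set is $+\infty$.

\smallskip\noindent\emph{One node.}
For $a\in\FF^{\Anc(t)}$ and $0\le j\le k$, let $L_t[a,j]$ be the minimum weight of a set of exactly $j$ facilities of $F_t$ that covers $P_t$ and has a choice of allowed vectors summing to $a$.

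To compute this table, write $P_t=(p_1,\dots,p_m)$. A facility $f$ that covers part of $P_t$ covers the vertices whose indices lie in an interval $[\ell_f,r_f]$. Scan these facilities in nondecreasing order of $\ell_f$, followed by the other facilities of $F_t$. A state is a triple $(i,a,j)$. It records that $j\le k$ facilities have been selected, that their vectors sum to $a$, and that the path vertices they cover are exactly $p_1,\dots,p_i$. After each facility, we store the least weight that reaches each state. The initial state is $(0,0,0)$, with weight zero.

The next facility $f$ may be skipped, or selected with any allowed vector $a_f$ at weight $w(f)$. If $f$ covers part of $P_t$, selection is permitted only when $\ell_f\le i+1$, and it leads to the state
\[
(\max\{i,r_f\},\ a+a_f,\ j+1).
\]
If $f$ covers no vertex of $P_t$, selection leads to $(i,a+a_f,j+1)$.

The restriction $\ell_f\le i+1$ excludes no set that covers $P_t$. Indeed, if $\ell_f>i+1$, then $p_{i+1}$ is not covered by the facilities selected so far, nor by $f$, nor by any later facility. Hence $L_t[a,j]$ is the final value of the state $(m,a,j)$.

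\smallskip\noindent\emph{One subtree.}
For $a\in\FF^{\Anc(t)\setminus\{t\}}$ and $0\le j\le k$, define $D_t[a,j]$ as the minimum weight of a set of exactly $j$ facilities, with allowed vectors, such that:
\begin{itemize}
\item each selected facility $f$ has $\low(f)$ in the subtree of $t$;
\item conditions~\eqref{eq:cover} and~\eqref{eq:parity} hold at every node of this subtree;
\item the sum of the vectors, restricted to $\Anc(t)\setminus\{t\}$, equals $a$.
\end{itemize}
Let $s_1,\dots,s_c$ be the children of $t$. A facility $f$ can contribute to~\eqref{eq:parity} at a node $s$ only if $\low(f)$ is in the subtree of $s$. It can contribute to~\eqref{eq:cover} at $s$ only if $\low(f)=s$. Thus the conditions in the subtree of $s_i$ involve only the facilities of that subtree. Those facilities affect no coordinates outside the subtree other than $\Anc(s_i)\setminus\{s_i\}=\Anc(t)$.

Let $\hat a\in\FF^{\Anc(t)}$ extend $a$ by $\hat a(t)=|W_t|\bmod2$. It follows that
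\begin{equation}\label{eq:rec}
D_t[a,j]=\min\left\{L_t[z_0,j_0]+\sum_{i=1}^{c}D_{s_i}[z_i,j_i]\ :\ \sum_{i=0}^{c}z_i=\hat a,\ \ \sum_{i=0}^{c}j_i=j\right\},
\end{equation}
where the $z_i$ range over $\FF^{\Anc(t)}$ and the $j_i$ over $\{0,\dots,k\}$. We evaluate~\eqref{eq:rec} by adding one child at a time. Each step is a $(\min,+)$-convolution of two tables with at most $2n(k+1)$ entries each.

\smallskip\noindent\emph{The forest.}
The table of a root depends only on $j$. We combine the root tables by the same convolution and minimize over a total of at most $k$ facilities. This gives the minimum weight of a sketch, and back-pointers recover the sketch itself.

Scanning one facility takes $O(n^3k)$ table updates, and each of the $O(n)$ convolutions takes $O(n^2k^2)$. The total is $O(|F|n^3k)$. Every finite entry is the weight of a subset of $F$, so it has polynomial bit length.
\end{proof}

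A sketch need not describe an actual assignment, since many facilities may all claim the same client. The rounding handles this by closing redundant facilities. In each connected group, it keeps at most one of them in order to preserve the total parity.

\begin{proof}[Proof of Lemma~\ref{lem:round}]
For $f\in S$, let $b_f=\sum_t a_f(t)$, so that $b_f\in\Pi_f$. Let $U=\bigcup_{f\in S}\Gamma(f)$.

\smallskip\noindent\emph{Each component has the right total parity.}
By~\eqref{eq:cover}, the set $U\cap W_t$ contains $P_t$. Each of its other clients has a neighbor on $P_t$. Hence $U\cap W_t$ is nonempty and connected, and it lies in one component of $H[U]$. The same holds for the clique $\Gamma(f)$, for each $f\in S$. For a component $Q$ of $H[U]$, define
\[
\T_Q=\{t:U\cap W_t\subseteq Q\},\qquad
S_Q=\{f\in S:\Gamma(f)\subseteq Q\},\qquad
C_Q=\bigcup_{t\in\T_Q}W_t.
\]
As $Q$ varies, these sets partition $\T$, $S$ and $C$, respectively. Moreover, $Q\subseteq C_Q$.

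If $a_f(t)\ne0$, then $\Gamma(f)$ meets $U\cap W_t$, so $f\in S_Q$ if and only if $t\in\T_Q$. Summing~\eqref{eq:parity} over $\T_Q$ therefore gives
\begin{equation}\label{eq:total}
\sum_{f\in S_Q}b_f=\sum_{t\in\T_Q}\sum_{f\in S}a_f(t)=|C_Q|\bmod2.
\end{equation}
We now assign $C_Q$ to a subset of $S_Q$, separately for each $Q$.

\smallskip\noindent\emph{Choosing the open facilities.}
For every $u\in Q$, choose a facility $h(u)\in S_Q$ that covers it. Every $v\in C_Q\setminus Q$ has a neighbor $p\in Q$ on the path of its block; set $h(v)=h(p)$. By~\eqref{eq:three}, $d(v,h(v))\le3\rho$ for all $v\in C_Q$. There are two cases.
\begin{enumerate}
\item If $\sum_{f\in S_Q\setminus h(Q)}b_f=0$, let $A_Q=h(Q)$, and let $u_0$ be any client of $Q$.
\item Otherwise, choose $f_0\in S_Q\setminus h(Q)$ with $b_{f_0}=1$. Let $A_Q=h(Q)\cup\{f_0\}$, and let $u_0$ be any client of $\Gamma(f_0)\subseteq Q$.
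\end{enumerate}
In both cases, \eqref{eq:total} gives $\sum_{f\in A_Q}b_f=|C_Q|\bmod2$.

\smallskip\noindent\emph{Correcting the parities.}
Take a spanning tree of $H[Q]$ rooted at $u_0$. Give each $u\in Q\setminus\{u_0\}$ the alternative $g(u)=h(u')$, where $u'$ is its parent. By~\eqref{eq:three}, $d(u,g(u))\le3\rho$. In the second case, also give $u_0$ the alternative $g(u_0)=f_0$, which is within distance $\rho$ of it.

The edges $h(u)g(u)$ with $u\ne u_0$ are the image of the spanning tree under $h$, so they connect $h(Q)$. In the second case, the edge of $u_0$ attaches $f_0$. The multigraph on $A_Q$ is thus connected. Lemma~\ref{lem:join} now gives an assignment of $C_Q$ to $A_Q$ in which each $f\in A_Q$ has a load of parity $b_f\in\Pi_f$. Every client $v$ is assigned to $h(v)$ or $g(v)$, and hence within distance $3\rho$. Taking $S'=\bigcup_Q A_Q$ completes the proof.
\end{proof}

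Because the rounding only closes facilities, it preserves any further upper bound that the dynamic program can track.

\begin{corollary}\label{cor:budgets}
For every fixed $q$, Theorem~\ref{thm:main} remains true under $q$ additional constraints $w_i(S)\le B_i$, where the weights $w_i(f)$ and budgets $B_i$ are polynomially bounded nonnegative integers.
\end{corollary}

\begin{proof}
Add these constraints to the definition of a sketch. In Lemma~\ref{lem:dp}, replace the counter $j$ by the vector $(|S|,w_1(S),\dots,w_q(S))$, which takes polynomially many values. Lemmas~\ref{lem:relax} and~\ref{lem:round} are unchanged.
\end{proof}

\subsection{Hardness of approximation}\label{sec:hard}

When all facilities are unconstrained, the following is the classical lower bound for $k$-supplier~\cite{HS86}. The same construction works for the other two labels.

\begin{theorem}\label{thm:hard}
For every $\varepsilon>0$, it is $\mathsf{NP}$-hard to approximate \psup{} within $3-\varepsilon$. This holds even if $w=0$ and the facilities are all odd, all even, or all unconstrained.
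\end{theorem}

\begin{proof}
We reduce from Exact Cover by 3-Sets~\cite{GJ79}. The input is a universe of $3k$ elements and a family of at least $k$ triples, and the question is whether $k$ of the triples cover the universe. Create a facility for each triple. Create one client for each element in the odd and unconstrained cases, and two clients in the even case. A client and a facility are at distance $1$ if the element lies in the triple, and at distance $3$ otherwise. All other pairs of distinct points are at distance $2$. This is a metric.

An exact cover gives a solution of cost $1$ in which every load is $3$, or $6$ in the even case. Conversely, the open facilities of a solution of cost $1$ form a cover by at most $k$ triples. The instance is always feasible, since any $k$ facilities can share the clients equally. Thus $\opt=1$ if an exact cover exists, and $\opt=3$ otherwise.
\end{proof}

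\section{Parity-Constrained Matroid Supplier}\label{sec:matroid}

The dynamic program cannot track independence in a general matroid. When all facilities are even, however, the choice of facilities does not affect the required parities. We can then fix the clusters before choosing their facilities.

\subsection{Approximation algorithm}

\begin{theorem}\label{thm:even}
There is a deterministic polynomial-time $3$-approximation for \pmat{} when all facilities are even.
\end{theorem}

Fix a guess $\rho$. In a solution of cost at most $\rho$, the clusters are cliques of $H$ of even size, so $H$ has a perfect matching. We compute one, and reject $\rho$ if there is none. Let $\mate(v)$ be the client matched to $v$. The matching guides the choice of representatives, and supplies a different client for each parity correction.

\begin{algorithm}[H]
\caption{Filtering along a perfect matching}\label{alg:even}
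\begin{algorithmic}[1]
\Require The graph $H$ and a perfect matching of $H$
\State $R\gets C$, \ $J\gets\emptyset$ \Comment{remaining clients and representatives}
\While{$R\ne\emptyset$}
  \If{some $u\in R$ has $\mate(u)\notin R$}
    \State Pick such a client $u$
  \Else
    \State Start a new phase and pick any $u\in R$
  \EndIf
  \State $Z(u)\gets N_H[u]\cap R$, \ $R\gets R\setminus Z(u)$, \ $J\gets J\cup\{u\}$
\EndWhile
\Ensure $J$ and the partition $(Z(u))_{u\in J}$ of $C$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
The set $J$ is independent in $H$, so the sets $F(u)=\{f:u\in\Gamma(f)\}$, for $u\in J$, are pairwise disjoint. A solution of cost at most $\rho$ contains a facility of each of them. By weighted matroid intersection~\cite{Sch03}, we find a minimum-weight independent set of $\M$ consisting of one facility $f_u\in F(u)$ for each $u\in J$. We reject $\rho$ if no such set exists, if its weight exceeds $B$, or if $|J|>k$. Otherwise, we open these facilities and assign $Z(u)$ to $f_u$.

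Consider one phase, and let $D$ be the set of clients removed during it. At the start and at the end of the phase, $R$ is a union of matched pairs. Hence $D$ is such a union too, and $|D|$ is even.

Let $u$ be a representative of this phase other than the first. Its mate was removed earlier in the same phase, so it lies in $Z(u')$ for an earlier representative $u'$ of the phase. Give $\mate(u)$ the alternative $f_u$. Distinct representatives have distinct mates, and the resulting edges $f_{u'}f_u$ connect the facilities of the phase. Lemma~\ref{lem:join}, with $b=0$, makes all their loads even. Every client assigned to $f_u$ lies in $N_H[u]$, so the cost is at most $3\rho$ by~\eqref{eq:three}.
\end{proof}

\subsection{Hardness of approximation}

In the \emph{matroid parity} problem, the ground set of a matroid $\M_0$ is partitioned into $m$ pairs, and one must decide whether some $\nu$ of the pairs have an independent union. No deterministic algorithm solves this problem with polynomially many independence queries~\cite{JK82,Lov81}.

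\begin{theorem}\label{thm:oracle}
For every $\alpha\ge1$, no deterministic algorithm with polynomially many independence queries is an $\alpha$-approximation for \pmat.
\end{theorem}

\begin{proof}
Take an instance of matroid parity. We may assume $1\le\nu<m$. For each pair, create a site with two clients, two odd facilities identified with the elements of the pair, and one even facility. Distinct points are at distance $1$ within a site and at distance $\alpha+1$ across sites. Let $\M$ be the direct sum of $\M_0$ and the uniform matroid of rank $m-\nu$ on the even facilities. A query to $\M$ needs one query to $\M_0$. Set $w=0$ and $k=|F|$. The instance is feasible, since one even facility can serve all $2m$ clients.

If $\nu$ pairs have an independent union, open both odd facilities at their sites and the even facility at every other site. This gives a solution of cost $1$. Conversely, in a solution of cost at most $\alpha$, every client is served at its own site. At least $\nu$ sites have their even facility closed. Each of them must open both odd facilities, since a single one would have load $2$. The corresponding pairs have an independent union. An $\alpha$-approximation would therefore decide matroid parity.
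\end{proof}

\appendix
\section{Proofs of the Preliminary Lemmas}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:join}}

Take a spanning tree of the multigraph and root it arbitrarily. Each tree edge corresponds to a different client. Moving that client changes the parity of the load at both ends of the edge, and nowhere else.

Process the non-root facilities with children before parents. If the current facility $f$ has a load whose parity differs from $b_f$, move the client of the edge between $f$ and its parent. No later step changes the load of $f$. At the end, every non-root facility has the required parity. The loads sum to $|D|$, and $\sum_f b_f=|D|\bmod2$, so the root has the required parity too.\qed

\subsection{Proof of Lemma~\ref{lem:path}}

Let $p_1$ be any vertex, and let $D_0=V(G)$. We maintain an induced path $p_1,\dots,p_i$ and a component $D_{i-1}$ of $G-N_G[\{p_1,\dots,p_{i-1}\}]$ that has more than $|V(G)|/2$ vertices and meets $N_G[p_i]$. These conditions hold for $i=1$.

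If every component of $G-N_G[\{p_1,\dots,p_i\}]$ has at most $|V(G)|/2$ vertices, we stop. Otherwise, let $D_i$ be the unique larger component. The sets $D_i$ and $D_{i-1}$ intersect, since each contains more than half of the vertices. As $D_i$ is connected and avoids $N_G[\{p_1,\dots,p_{i-1}\}]$, it is contained in $D_{i-1}$. The containment is strict, because $D_{i-1}$ meets $N_G[p_i]$ and $D_i$ does not.

Since $D_{i-1}$ is connected, some vertex $p_{i+1}\in D_{i-1}\setminus D_i$ has a neighbor in $D_i$. This vertex lies in $N_G[p_i]$, as otherwise it would belong to the component $D_i$. It differs from $p_i$, which has no neighbor in $D_i$. Because it lies in $D_{i-1}$, it is neither equal nor adjacent to any of $p_1,\dots,p_{i-1}$. Thus $p_1,\dots,p_{i+1}$ is an induced path, and $D_i$ meets $N_G[p_{i+1}]$.

The sets $D_i$ shrink strictly, so the procedure stops after at most $|V(G)|$ steps, each of which takes polynomial time.\qed

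\end{document}
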